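# A short proof that completely close C\*-algebras have isomorphic Cuntz semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perera, Toms, White and Winter proved that C\*-algebras at complete Kadison–Kastler distance less than $1/42$ have isomorphic scaled Cuntz semigroups. We give a short proof, which works for distance less than $1/6$. We replace each Cuntz class by the set of positive contractions that it dominates. Within one algebra, distinct classes are then at Hausdorff distance $1$, and the isomorphism sends each class to the nearest class of the other algebra.

## 1. Introduction

Let $A$ and $B$ be C\*-algebras on a Hilbert space $H$, not assumed separable or unital. Put $\mathcal A=A\otimes\mathcal K$ and $\mathcal B=B\otimes\mathcal K$, acting on $H\otimes\ell^2$. We identify $A$ and $B$ with $A\otimes p$ and $B\otimes p$ for a fixed rank-one projection $p$. The *complete Kadison–Kastler distance* $d_{\rm cb}(A,B)$ is the Hausdorff distance between the unit balls of $\mathcal A$ and $\mathcal B$.

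For $a,b\in\mathcal A_+$, write $a\precsim b$ if $r_k^*br_k\to a$ for some $r_k\in\mathcal A$. The *Cuntz semigroup* $\mathrm{Cu}(A)$ is the associated partially ordered set of classes $[a]$, with addition given by direct sum. Its *scale* $\Sigma(A)$ consists of the suprema of increasing sequences $([a_n])$ with $a_n\in A_+$.

### Previous results

The study of close operator algebras began with Kadison and Kastler [KK]. Phillips [P] showed that close C\*-algebras have isomorphic ideal lattices, and Khoshkam [K] showed that completely close ones have isomorphic K-theory. The main theorem of Perera, Toms, White and Winter [PTWW, Theorem 3.10] states that
$$d_{\rm cb}(A,B)<1/42\quad\Longrightarrow\quad(\mathrm{Cu}(A),\Sigma(A))\cong(\mathrm{Cu}(B),\Sigma(B)),$$
and gives a formula for the isomorphism. I know of no other proof and no better constant. The recently announced solution of Kadison's similarity problem [O] bears on a separate question, whether close algebras are completely close, and is not used here.

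The formula in [PTWW] involves *very rapidly increasing* sequences of positive contractions $a_n\in\mathcal A$. We need only the following part of their definition:

> $(*)$ The classes $[a_n]$ increase, and for every $n$ and $\varepsilon>0$ there are $m$ and a contraction $v\in\mathcal A$ with $\|va_mv^*a_n-a_n\|<\varepsilon$.

### The result

For $x\in\mathrm{Cu}(A)$ put
$$S(x)=\{a\in\mathcal A:\ 0\le a\le 1,\ [a]\le x\},$$
and define $S(y)\subset\mathcal B$ for $y\in\mathrm{Cu}(B)$ in the same way. For example, when $A=\mathbb C$, the set $S(n)$ consists of the positive contractions of rank at most $n$.

**Theorem.** *Suppose that $d_{\rm cb}(A,B)<\alpha\le 1/6$, and put $\delta=2\alpha+4\alpha^2$, so that $\delta\le 4/9$.*

**(a)** *For each $x\in\mathrm{Cu}(A)$ there is a unique $\Phi(x)\in\mathrm{Cu}(B)$ such that $S(x)$ and $S(\Phi(x))$ are at Hausdorff distance at most $\delta$. The map $\Phi:\mathrm{Cu}(A)\to\mathrm{Cu}(B)$ is an isomorphism of ordered monoids, and $\Phi(\Sigma(A))=\Sigma(B)$.*

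**(b)** *Suppose that $\alpha\le 1/23$. If $a_n\in\mathcal A$ and $b_n\in\mathcal B$ are positive contractions, $(a_n)$ satisfies $(*)$, and $\|a_n-b_n\|<2\alpha$ for all $n$, then*
$$\Phi\big(\sup_n\,[a_n]\big)=\sup_n\,[(b_n-18\alpha)_+].$$

An order isomorphism preserves suprema and compact containment, so $\Phi$ is an isomorphism in the category $\mathbf{Cu}$. Taking $\alpha<1/42$ therefore gives all of [PTWW, Theorem 3.10], including the formula.

### What is new

In [PTWW], the formula in (b) is the definition of $\Phi$. Five lemmas develop a calculus of very rapidly increasing sequences. This is used to show that $\Phi$ is independent of the choices made and preserves order. To invert $\Phi$, the image sequence is converted into another very rapidly increasing sequence and transported back, and two further chains of estimates compare the result with the original class.

The new ingredient here is the Hausdorff distance between the sets $S(x)$, which characterizes $\Phi$ without choices. Independence of choices, preservation of order and bijectivity then all follow from one application of the triangle inequality. It remains only to find some class near a given one, and this takes two one-line operator inequalities. The proof of (a) needs no calculus of very rapidly increasing sequences and no biduals. The better constant is a by-product.

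From [PTWW] I keep the idea of approximating a sequence of local units and discarding the low part of the spectrum of each approximant, as well as the direct-sum argument for additivity. Matching uniformly separated objects by proximity is familiar for ideals and projections [P, K]. No result of perturbation theory is used.

## 2. Standard facts and notation

Recall that $x\ll y$ means that whenever $(y_n)$ is increasing and $y\le\sup_n y_n$, we have $x\le y_n$ for some $n$. We use three standard facts about the Cuntz semigroup of a single C\*-algebra; see [GP] for an exposition. Let $a,b\in\mathcal A_+$.

* **(C1)** If $f,g\ge0$ are continuous, vanish at $0$, and satisfy $\{f>0\}\subset\{g>0\}$, then $f(a)\precsim g(a)$ [GP, Proposition 2.2].
* **(C2)** If $\|a-b\|<t$, then $(a-t)_+\precsim b$ ([R]; [GP, Lemma 2.5]).
* **(C3)** Increasing sequences in $\mathrm{Cu}(A)$ have suprema, and $\sup_n(x_n+y_n)=\sup_n x_n+\sup_n y_n$ for such sequences. Moreover $[(a-\varepsilon)_+]\ll[a]$ for $\varepsilon>0$, and $[a]=\sup_{\varepsilon>0}[(a-\varepsilon)_+]$ [CEI].

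For $x,y$ in the disjoint union of $\mathrm{Cu}(A)$ and $\mathrm{Cu}(B)$, define the one-sided Hausdorff distance
$$\rho(x,y)=\sup_{c\in S(x)}\operatorname{dist}(c,S(y)).$$
It satisfies the triangle inequality, and $\rho(x,y)=0$ if $x\le y$. The supremum can be taken over any dense subset of $S(x)$, and we use two such subsets.

* **(D1)** *If $x_n$ increases to $x$, then $\bigcup_nS(x_n)$ is dense in $S(x)$.* Indeed, for $c\in S(x)$, each $(c-\varepsilon)_+$ lies in some $S(x_n)$ by (C3).
* **(D2)** *The elements $u^*u$, with $u\in a\mathcal A$ a contraction, are dense in $S([a])$.* Indeed, if $c\in S([a])$ then $c\precsim a^2$, so $c=\lim u_k^*u_k$ with $u_k=ar_k$. Now divide $u_k$ by $\max(1,\|u_k\|)$, which tends to $1$.

## 3. Proof of part (a)

Everything in this section also holds with $A$ and $B$ interchanged.

**Lemma 1.** *If $x,x'\in\mathrm{Cu}(A)$ and $\rho(x,x')<1$, then $x\le x'$.*

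*Proof.* Write $x=[a]$ with $0\le a\le1$, and choose $t$ with $\rho(x,x')<t<1$. Since $a^{1/n}\in S(x)$, (C1) and (C2) give
$$[(a-t^n)_+]=[(a^{1/n}-t)_+]\le x'.$$
Take the supremum over $n$. ∎

**Lemma 2.** *If $a\in\mathcal A$ and $b\in\mathcal B$ are positive contractions with $a(1-b)a\le4\alpha^2a^2$, then $\rho([a],[b])\le\delta$.*

*Proof.* Let $u\in a\mathcal A$ be a contraction. The hypothesis gives $0\le u^*u-u^*bu\le4\alpha^2u^*u$. Choose a contraction $w\in\mathcal B$ with $\|u-w\|<\alpha$. Then $w^*bw\in S([b])$ and $\|u^*u-w^*bw\|\le4\alpha^2+2\alpha$. Apply (D2). ∎

Call $x\in\mathrm{Cu}(A)$ and $y\in\mathrm{Cu}(B)$ *partners* if $\rho(x,y)\le\delta$ and $\rho(y,x)\le\delta$.

**Step 1: every class has a partner.** Let $x=[a]\in\mathrm{Cu}(A)$, and put $e_n=g_n(a)$, where $g_n(t)=\min(1,(2^nt-1)_+)$. The $e_n$ are positive contractions, $e_{n+1}e_n=e_n$, and $[e_n]=[(a-2^{-n})_+]$ increases to $x$. Taking real parts of approximants, choose self-adjoint $h_n\in\mathcal B$ with $\|h_n-e_n\|<\alpha$. Define positive contractions $f_n\in\mathcal B$ by
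$$f_n=\varphi(h_n),\qquad \varphi(t)=\big(1-4(1-t)^2\big)_+ .$$

Since $1-\varphi(t)\le4(1-t)^2$ and $(1-h_{n+1})e_n=(e_{n+1}-h_{n+1})e_n$, we have
$$e_n(1-f_{n+1})e_n\ \le\ 4\,e_n(e_{n+1}-h_{n+1})^2e_n\ \le\ 4\alpha^2e_n^2 .$$
Since $\varphi$ vanishes for $t\le1/2$, applying $\varphi(t)/t$ to $h_n$ gives a positive element $k_n$ with $f_n=h_nk_n=k_nh_n$ and $k_n^2\le4f_n^2$. As $(1-e_{n+1})e_n=0$, we have
$$f_n(1-e_{n+1})f_n\ =\ k_n(h_n-e_n)(1-e_{n+1})(h_n-e_n)k_n\ \le\ 4\alpha^2f_n^2 .$$
By Lemma 2, these two inequalities give
$$\rho([e_n],[f_{n+1}])\le\delta,\qquad \rho([f_n],[e_{n+1}])\le\delta. \tag{1}$$

Thus $\rho([f_n],[f_{n+2}])\le2\delta<1$, and $[f_n]\le[f_{n+2}]$ by Lemma 1. Put
$$y=\sup_n\,[f_{2n}].$$
By (1), $\rho([e_{2n-1}],y)\le\delta$ and $\rho([f_{2n}],x)\le\delta$ for all $n$. By (D1), $x$ and $y$ are partners.

**Step 2: partnership is an order isomorphism.** Let $(x,y)$ and $(x',y')$ be pairs of partners. If $x\le x'$, then
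$$\rho(y,y')\le\rho(y,x)+\rho(x,x')+\rho(x',y')\le2\delta<1,$$
so $y\le y'$ by Lemma 1. The converse holds by symmetry. In particular, partners are unique. By Step 1, every class of either algebra has one. So partnership is the graph of an order isomorphism $\Phi:\mathrm{Cu}(A)\to\mathrm{Cu}(B)$. It preserves the least element $0$.

**Step 3: addition.** Form direct sums in $\mathcal A$ and $\mathcal B$ using the same isomorphism $M_2(\mathcal K)\cong\mathcal K$. If $e_n,h_n$ and $e_n',h_n'$ are used in Step 1 for $a$ and $a'$, then $e_n\oplus e_n'$ and $h_n\oplus h_n'$ may be used for $a\oplus a'$. Hence
$$\Phi([a]+[a'])=\sup_n\,[f_{2n}\oplus f_{2n}']=\Phi([a])+\Phi([a']).$$

**Step 4: the scale.** If $a\in A_+$, then $e_n\in A$. Compressing by $1\otimes p$, we may take $h_n\in B$. Then $f_n\in B$, so $\Phi([a])\in\Sigma(B)$. Now $\Phi$ preserves suprema, and $\Sigma(B)$ is closed under suprema of increasing sequences (see the note below). So $\Phi(\Sigma(A))\subset\Sigma(B)$, and symmetry gives equality. This proves (a). ∎

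*Note.* The closure property of the scale is the usual diagonal argument. Let $[c]$ be the supremum of an increasing sequence in $\Sigma(B)$, and put $z_k=[(c-1/k)_+]$, so that $z_k\ll z_{k+1}\ll[c]$. Given $k$, some term of the sequence dominates $z_{k+2}$, so $z_{k+1}\le[b]\le[c]$ for some $b\in B_+$. By (C3), $z_k\le[(b-\varepsilon)_+]\le z_l$ for some $\varepsilon>0$ and $l>k$. Iterating, we interlace a subsequence of $(z_k)$ with classes from $B_+$. Hence $[c]\in\Sigma(B)$.

## 4. Proof of part (b)

This section serves only to identify $\Phi$ with the map of [PTWW]. Put $x=\sup_n[a_n]$ and $y_n=[(b_n-18\alpha)_+]$, and note that $\delta<3\alpha$.

Since $a_n\in S(x)$, we have $\operatorname{dist}(b_n,S(\Phi(x)))\le2\alpha+\delta<18\alpha$. By (C2), $\Phi(x)$ is an upper bound for the $y_n$.

Now take any upper bound for the $y_n$, and write it as $\Phi(z)$. Then $(b_m-18\alpha)_+\in S(\Phi(z))$, so for every $m$,
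$$\operatorname{dist}(a_m,S(z))\le\lambda:=2\alpha+18\alpha+\delta<1 .$$
The same bound holds for $w^*a_mw$ whenever $w\in\mathcal A$ is a contraction, because $w^*S(z)w\subset S(z)$. Fix $n$ and a contraction $u=a_nr\in a_n\mathcal A$. By $(*)$, we can choose $m$ and a contraction $v$ to make
$$\|u^*va_mv^*u-u^*u\|\le\|va_mv^*a_n-a_n\|\,\|r\|$$
arbitrarily small. Hence $\operatorname{dist}(u^*u,S(z))\le\lambda$. By (D2) and Lemma 1, $[a_n]\le z$. Thus $x\le z$ and $\Phi(x)\le\Phi(z)$. So $\Phi(x)$ is the least upper bound of the $y_n$. ∎

As in [PTWW], the formula determines $\Phi$ on every class. One may take for $(a_n)$ the very rapidly increasing sequence $(e_n)$ of Step 1, and $b_n=w_n^*w_n$ for contractions $w_n\in\mathcal B$ with $\|w_n-a_n^{1/2}\|<\alpha$.
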